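# Gluon shadowing and a fit-independent test of linear evolution at an Electron Ion Collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a sum rule that equates the average nuclear modifications of the gluon-driven parts of $F_L$ and $\partial F_2/\partial\ln Q^2$. It holds at leading twist for arbitrary gluon PDFs and to all orders in the gluon kernels, small-$x$ resummation included. We prove that a broad class of saturation corrections violates it, and in an eikonal model we bound from below the signal that no refit of the gluon can absorb.

---

An Electron Ion Collider (EIC) is expected to measure gluon shadowing in heavy nuclei and to establish whether QCD evolution becomes non-linear in them. Accardi, Guzey and Rojo [1] studied both questions with Next-to-Leading Order (NLO) fits to inclusive pseudo-data. They found that gluon shadowing is accessible down to $x\sim10^{-3}$, and saw a sign of saturation whose significance they left open. In this contribution we use a second target to eliminate both the gluon PDFs and the kernels that multiply them. This gives a test of linear evolution that no change in the gluon can evade.

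The input consists of two observables at a single scale, $O_L=F_L$ and $O_S=\partial F_2/\partial t$ with $t=\ln Q^2$. They are measured on a proton or deuteron ($H=N$) and on a nucleus ($H=A$), and are normalized per nucleon. We consider photon exchange with three light flavors, charm being subtracted, and neglect the region $x>1$. We write $G$ for the gluon momentum density, $q$ for that of each quark plus its antiquark, and $\Sigma=\sum_q q$. In the DIS scheme $F_2=\sum_q e_q^2\,q$, and leading-twist factorization reads

$$
O_i^H=C_{ig}\otimes G^H+\sum_q C_{iq}\otimes q^H,\qquad (a\otimes b)(x)=\int_x^1\frac{dz}{z}\,a(z)\,b\!\left(\frac xz\right). \tag{1}
$$

The kernels do not depend on the target. The product $\otimes$ is commutative and associative, and involves only momentum fractions above $x$.

Small-$x$ logarithms appear as poles at $\omega=0$ in the moments $\int_0^1dz\,z^{\omega-1}C(z)$. In these kernels the leading ones form the series $\alpha_s(\alpha_s/\omega)^k$. Catani and Hautmann [2] resummed this series and showed that, to all orders $k$,

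$$
C_{iq}=e_q^2\,C_i^{\rm NS}+\kappa\left(C_{ig}-C_{ig}^{\rm LO}\right)+O\!\left(\alpha_s^2(\alpha_s/\omega)^k\right),\qquad \kappa=\frac{C_F}{C_A}=\frac49, \tag{2}
$$

where the non-singlet kernels $C_i^{\rm NS}$ are regular at $\omega=0$. The leading logarithms therefore cancel in $M_{iq}\equiv C_{iq}-\kappa C_{ig}$. We use this combination to subtract the quark contributions,

$$
L^H\equiv O_L^H-\sum_qM_{Lq}\otimes q^H,\qquad S^H\equiv O_S^H-\sum_qM_{Sq}\otimes q^H . \tag{3}
$$

With no approximation, Eq. (1) becomes

$$
L^H=C_{Lg}\otimes\mathcal G^H,\qquad S^H=C_{Sg}\otimes\mathcal G^H,\qquad \mathcal G\equiv G+\kappa\Sigma . \tag{4}
$$

At leading order (LO), with $\Sigma$ replaced by $9F_2/2$, the subtraction involves only the measured $F_2$:

$$
\begin{aligned}
L&\simeq F_L-\frac{\alpha_s}{2\pi}\left[\tfrac83z^2(2z-1)\right]\otimes F_2,\\
S&\simeq\frac{\partial F_2}{\partial t}-\frac{\alpha_s}{2\pi}\left[zP_{qq}(z)-\tfrac43z\left(z^2+(1-z)^2\right)\right]\otimes F_2 .
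\end{aligned} \tag{5}
$$

The error caused by such a truncation is given in Eq. (9) below.

We assume that $L^N$ and $S^N$ are positive for $x<1$. We also assume that $S^N$ is $(1-x)^\beta$, with $\beta\ge0$, times a smooth function that does not vanish at $x=1$. Then $S^N$ has an inverse under $\otimes$, in the sense of distributions. To see this, let $Y=\ln(1/x)$ and take an integer $n>\beta$. Convolving $S^N$ with $Y^{n-\beta-1}$ gives $Y^n$ times a smooth function that is non-zero at $Y=0$. Differentiating $n+1$ times gives a non-zero multiple of $\delta(Y)$ plus a continuous function. This is a Volterra kernel of the second kind, which its Neumann series inverts on any finite interval.

We first consider gluon shadowing. By Eq. (4), $\mathcal G^A\otimes S^N$ and $S^A\otimes\mathcal G^N$ both equal $C_{Sg}\otimes\mathcal G^A\otimes\mathcal G^N$. Hence

$$
\mathcal G^A\otimes S^N=S^A\otimes\mathcal G^N,\qquad\text{or}\qquad \mathcal G^A=\rho\otimes\mathcal G^N,\quad \rho\equiv S^A\otimes(S^N)^{-1}. \tag{6}
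$$

Given the quarks and the nucleon gluon, the measured slopes thus fix the nuclear gluon uniquely, without a parametrization and without $C_{Sg}$. The first form gives a positively weighted average of $\mathcal G^A/\mathcal G^N$ and needs no deconvolution. Equation (6) is an all-order counterpart of the approximate LO relation used by Gousset and Pirner [3]. A similar approximate correspondence between the nuclear modifications of the gluon and of $F_L$ was found at NLO in Ref. [4].

This determination relies on linear evolution, and we now turn to deviations from it. Reference [1] looked for them with the method of Ref. [5], in which an NLO fit above a kinematic cut is evolved back below the cut. Marquet, Moldes and Zurita [6] found tension between saturated pseudo-data and existing nuclear PDFs, but could not exclude a successful refit of the gluon. Armesto et al. [7] matched NLO DGLAP to Balitsky–Kovchegov evolution along a line in the $(x,Q^2)$ plane, and found differences of up to about 20% in the nuclear $F_L$ at the EIC. This measures the distance from one linear solution, and does not bound the distance from all of them.

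A deviation from fixed order can also come from linear small-$x$ resummation [8], although in proton fits resummation and recombination shift $F_L$ in opposite directions [9]. The physical-basis evolution equations [10, 11], which are closest to our approach, eliminate the PDFs but still require the gluon kernels. With two targets these kernels can be eliminated as well:

*Let $L^H$ and $S^H$ be given for $x\ge x_{\min}$. There are gluon kernels and gluon PDFs that reproduce them through Eq. (4) if and only if, throughout this range,*

$$
D\equiv S^A\otimes L^N-L^A\otimes S^N=0 . \tag{7}
$$

If Eq. (4) holds, both terms equal $C_{Sg}\otimes C_{Lg}\otimes\mathcal G^A\otimes\mathcal G^N$, so $D=0$. Conversely, define $\Phi=L^N\otimes(S^N)^{-1}$. If $D=0$, then $L^H=\Phi\otimes S^H$ for both targets. Choose any invertible $C_{Sg}$, and set $C_{Lg}=\Phi\otimes C_{Sg}$ and $\mathcal G^H=C_{Sg}^{-1}\otimes S^H$. These distributions satisfy Eq. (4), which completes the proof.

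The same construction fits any data on the target $N$ alone. When the gluon kernels are left free, a second target is therefore necessary, and Eq. (7) is the only constraint at the given scale. We have not imposed positivity or the momentum sum rule on the PDFs. Doing so would only restrict the allowed fits, so the lower bounds derived below would still hold.

In terms of the ratios $R_L=L^A/L^N$ and $R_S=S^A/S^N$, the sum rule states that

$$
\Delta(x)\equiv\frac{D}{L^N\otimes S^N}=\int_x^1\frac{dz}{z}\,w(z)\left[R_S\!\left(\frac xz\right)-R_L(z)\right],\qquad w(z)=\frac{L^N(z)\,S^N(x/z)}{(L^N\otimes S^N)(x)}, \tag{8}
$$

vanishes. The weight $w$ is positive, normalized and measurable. If the data give $\Delta\ne0$, any description of the form (4) that reproduces the nucleon must miss the nuclear ratios by amounts obeying $\max|\delta R_L|+\max|\delta R_S|\ge|\Delta|$.

The only perturbative input left is $M_{iq}$. Suppose that Eq. (3) is evaluated with approximate kernels $\bar M_{iq}$. Label the distributions as $f_0=\mathcal G$ and $f_q=q$, and set $K_{i0}=C_{ig}$ and $K_{iq}=M_{iq}-\bar M_{iq}$. The subtracted observables are then $\sum_aK_{ia}\otimes f_a$. Substituting them in Eq. (7) and antisymmetrizing gives the exact leading-twist remainder

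$$
\bar D=\sum_{a<b}\left(K_{Sa}\otimes K_{Lb}-K_{Sb}\otimes K_{La}\right)\otimes\left(f_a^A\otimes f_b^N-f_b^A\otimes f_a^N\right). \tag{9}
$$

A false signal thus needs two things at once. One is an error in $M_{iq}$, which by Eq. (2) has no leading small-$x$ logarithms. The other is a difference between the nuclear modifications of different partons, since the second factor vanishes if $f_a^A=\rho\otimes f_a^N$ with a common $\rho$. In a test on one target, by contrast, kernel errors multiply the full PDFs. The replacement of $\Sigma$ in Eq. (5) gives $K_{iq}\propto C_{ig}^{\rm LO}$, which cancels in the first factor at lowest order.

We now show that saturation violates the sum rule. Write

$$
L^A=\rho\otimes L^N-h_L,\qquad S^A=\rho\otimes S^N-h_S, \tag{10}
$$

where $\rho$ is now arbitrary and $h_{L,S}$ are the nuclear power corrections. By Eqs. (6) and (7), the first terms can accommodate any leading-twist shadowing, anti-shadowing or EMC effect. They cancel in $D$, leaving

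$$
D=h_L\otimes S^N-h_S\otimes L^N . \tag{11}
$$

We take $h_L$ and $h_S$ to be the corrections to $F_L$ and $\partial F_2/\partial t$ given by the LO dipole formula with massless quarks [12]. Power corrections that enter through the quark subtraction carry an extra factor $\alpha_s$ and are beyond the accuracy of that formula. For a dipole cross section $r^2\varphi(r,x)$,

$$
\begin{aligned}
F_L&=\frac{2}{\pi^3}\int_0^1d\zeta\int_0^\infty\frac{dr}{r}\,(\epsilon r)^4K_0^2(\epsilon r)\,\varphi,\\
F_T&=\frac{1}{2\pi^3}\int_0^1d\zeta\,\frac{1-2\zeta\bar\zeta}{\zeta\bar\zeta}\int_0^\infty\frac{dr}{r}\,(\epsilon r)^4K_1^2(\epsilon r)\,\varphi,
\end{aligned} \tag{12}
$$

with $\bar\zeta=1-\zeta$, $\epsilon^2=\zeta\bar\zeta Q^2$ and $F_2=F_T+F_L$. Take first $\varphi=(r^2/4)^{-\gamma}$ with $0<{\rm Re}\,\gamma<1$. The $\zeta$ integrals are Beta functions, and the $r$ integrals follow from

$$
\int_0^\infty dy\,y^{2a-1}K_\nu^2(y)=2^{2a-3}\,\frac{\Gamma(a+\nu)\,\Gamma(a)^2\,\Gamma(a-\nu)}{\Gamma(2a)}
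$$

with $a=2-\gamma$. One finds

$$
F_L=\frac{4}{\pi^3}\,m(\gamma)\,Q^{2\gamma},\qquad m(\gamma)=\frac{\Gamma(2-\gamma)^4\,\Gamma(1+\gamma)^2}{\Gamma(4-2\gamma)\,\Gamma(2+2\gamma)},\qquad \frac{F_T}{F_L}=\frac{(1+\gamma)(2-\gamma)}{2\gamma(1-\gamma)}, \tag{13}
$$

and therefore

$$
\frac{\partial F_2}{\partial t}=\eta(\gamma)F_L,\qquad \eta(\gamma)=\frac{3\gamma}{2}+\frac1{1-\gamma}. \tag{14}
$$

This is the known ratio of the photon impact factors [2, 10]. It implies that, at fixed $x$,

$$
\frac{\partial F_2}{\partial t}=\frac32\,\frac{\partial F_L}{\partial t}+\int_0^\infty du\,e^{-u}F_L(t+u). \tag{15}
$$

Indeed, each side has the form $\int(dr/r)\,k(Qr)\,\varphi(r)$. By Eq. (14) the two kernels have the same Mellin transform, so they coincide. Equation (15) therefore holds whenever $|\varphi|\le{\rm const}\,(1+r^{-2\gamma_0})$ with $0\le\gamma_0<1$. If $\varphi$ does not decay at large $r$, the slope is defined with a cutoff on $r$ that is removed after differentiating.

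Suppose that $h_L\ge0$ and that $Q^{2p}h_L$ does not increase with $Q^2$ from the chosen scale upwards. Then $\partial_th_L\le-p\,h_L$ and $h_L(t+u)\le e^{-pu}h_L(t)$, so Eq. (15) gives $h_S\le\eta(-p)\,h_L$. Since $\eta(-1/2)=-1/12$ is negative, Eq. (11) has the following consequence.

*For any such dipole cross section, if $h_L$ is non-negative and falls at least as fast as $1/Q$, then*

$$
\Delta(x)\ \ge\ \int_x^1\frac{dz}{z}\,w(z)\,\frac{h_L(z)}{L^N(z)} . \tag{16}
$$

The whole average power suppression of $F_L$ then survives in $\Delta$, and none of it can be reinterpreted as gluon shadowing. For any slower fall-off $p>0$ one still has $\eta(-p)<1$. In that case $\Delta>0$, provided $S^N\ge L^N$ and $h_L$ does not vanish identically above $x$. The sensitivity of $F_L$ to higher twists is known from twist expansions of saturation models [13, 14]. Equation (16) adds that the effect cannot be absorbed, and it uses no twist expansion.

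To obtain numbers without assuming a fall-off, we use a simplified version of the model of Ref. [1], which is based on Ref. [15]. The nucleon is unsaturated, with dipole cross section $\sigma_N=U(x)\,r^{2-2\gamma}$. The constant $0\le\gamma<1$ represents the scale dependence of its gluon. We take $L^N$ and $S^N=\eta(\gamma)L^N$ from Eq. (12) at all $x$, with any $U(x)$ compatible with our assumptions on $S^N$.

The nucleus is a uniform sphere of thickness $T(b)$, with $\sigma_A=2\int d^2b\,(1-e^{-T\sigma_N/2})$. Equivalently,

$$
\frac{\sigma_A}{A\sigma_N}=\int_0^13\tau^2d\tau\;\psi(v),\qquad \psi(v)=\frac{1-e^{-v}}{v},\qquad v=\tau\left(\frac{r^2Q_s^2}{4}\right)^{1-\gamma}, \tag{17}
$$

where $\tau=T(b)/T(0)$ and $Q_s(x)$ is the saturation scale at the center of the nucleus. For $x\le0.01$, $h_{L,S}$ are computed from $\sigma_N-\sigma_A/A$. At larger $x$, as in Ref. [1], the relative corrections at $x=0.01$ are multiplied by a factor $\theta(x)$ that falls linearly from 1 at $x=0.01$ to 0 at $x=0.1$. We set $\theta=1$ below this interval and $\theta=0$ above it.

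In this model $\Phi$ is multiplication by $1/\eta(\gamma)$. Every description of the form (4) that reproduces $L^N$, $S^N$ and $S^A$ therefore predicts $L^A=S^A/\eta(\gamma)$. In units of $L^N$, it overshoots the true value by

$$
\Delta_{\rm loc}=\frac{h_L-h_S/\eta(\gamma)}{L^N},\qquad\text{and}\qquad \Delta(x)=\int_x^1\frac{dz}{z}\,w(z)\,\Delta_{\rm loc}(z). \tag{18}
$$

We bound $\Delta_{\rm loc}$ for $x\le0.01$. Let $\langle\cdots\rangle$ denote the normalized average over $\tau$ as in Eq. (17), and over $X=Q^2r^2/4$ with the positive weight given by the nucleon $F_L$ integrand. This measure is independent of $Q^2$, and $h_L=L^N\langle1-\psi(v)\rangle$. At fixed $X$ one has $L^N\propto e^{\gamma t}$ and $v\propto e^{-(1-\gamma)t}$. Inserting this in Eq. (15) gives

$$
\Delta_{\rm loc}=\frac1{\eta(\gamma)}\left\langle\frac32(1-\gamma)\,j(v)+\frac{J(v)}{1-\gamma}\right\rangle, \tag{19}
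$$

where

$$
j(v)=-v\psi'(v)=\frac{1-(1+v)e^{-v}}{v},\qquad J(v)=\int_0^1da\,\psi(av)-\psi(v)=\frac1v\int_0^vdv'\,j(v').
$$

From $e^v\ge1+v+v^2/2$ we get $j\ge v/(2+2v+v^2)$. Integrating this, with the denominator replaced by its value at the upper limit, shows that $J$ is at least half of the same expression. Thus $j\ge W/2$ and $J\ge W/4$, with

$$
W=\frac{2v}{2+2v+v^2}=\frac1{1+\sqrt2\cosh\sqrt\lambda},\qquad \lambda=\ln^2\frac{v}{\sqrt2}. \tag{20}
$$

The last denominator is an entire function of $\lambda$ of order $1/2$ whose zeros are all real and negative. By Hadamard's theorem it is a positive constant times a product of factors $1+\lambda/\lambda_k$ with $\lambda_k>0$. Hence $W(\lambda)$ is decreasing and log-convex, and so convex, for $\lambda\ge0$. Jensen's inequality then yields

$$
\Delta_{\rm loc}\ \ge\ \frac{c_\gamma}{1+\sqrt2\cosh\sqrt{\langle\lambda\rangle}},\qquad c_\gamma=\frac{3(1-\gamma)+(1-\gamma)^{-1}}{4\,\eta(\gamma)} . \tag{21}
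$$

The remaining average is known in closed form. Equation (13) gives $\langle X^{-\nu}\rangle=m(\gamma+\nu)/m(\gamma)$, the $F_L$ integral being convergent for $-1<\gamma+\nu<2$. So $\ln X$ has mean $\mu=-(\ln m)'(\gamma)$ and variance $V=(\ln m)''(\gamma)$. The independent variable $\ln\tau$ has mean $-1/3$ and variance $1/9$. Therefore

$$
\langle\lambda\rangle=\left[(1-\gamma)\left(\ln\frac{Q_s^2}{Q^2}+\mu\right)-\frac13-\frac{\ln2}{2}\right]^2+(1-\gamma)^2V+\frac19 . \tag{22}
$$

A lower bound $\Delta_{\rm loc}\ge\Delta_0$ on $[x,0.01]$ also bounds the integrated signal. In this model $w(z)=w(x/z)$, so Eq. (18) gives

$$
\Delta(x)\ge\frac{\Delta_0}{2}\int_x^1\frac{dz}{z}\,w(z)\left[\theta(z)+\theta(x/z)\right].
$$

For $x\le10^{-3}$ the bracket is at least 1. This is clear if either argument is at most 0.01. Otherwise both lie between 0.01 and 0.1, and $(z-0.01)(x/z-0.01)\ge0$ gives $z+x/z\le0.11$, which is the required inequality. Thus $\Delta(x)\ge\Delta_0/2$ for all $x\le10^{-3}$, whatever $U(x)$ and $\rho$ are.

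We evaluate these bounds at $Q^2=2$ GeV$^2$, assuming $0.5\le Q_s^2\le3$ GeV$^2$ between $x$ and 0.01. For orientation, $\sigma_N=(\pi^2/3)\,r^2\alpha_sG$ and a radius of 6.7 fm give $Q_s^2\approx0.57\,\alpha_sG$ GeV$^2$ for $^{208}$Pb. Equation (22) is largest at an end of the range of $Q_s^2$, and we obtain:

| $\gamma$ | $\mu$ | $V$ | $\langle\lambda\rangle$ | $c_\gamma$ | $\Delta_{\rm loc}$, $x\le10^{-2}$ | $\Delta$, $x\le10^{-3}$ |
|---|---|---|---|---|---|---|
| $0$ | $1.179$ | $2.155$ | $\le3.09$ | $1$ | $\ge0.19$ | $\ge0.095$ |
| $1/4$ | $0.645$ | $2.168$ | $\le2.86$ | $43/82$ | $\ge0.10$ | $\ge0.05$ |

*In this model, with the quark terms held fixed, every leading-twist description of the nucleon data and of the nuclear $F_2$ slope overshoots the nuclear $F_L$ at each such $x\le0.01$. The excess is at least 19% of $L^N$ for $\gamma=0$, and at least 10% for $\gamma=1/4$. No choice of gluon PDFs and no higher-order or resummed correction to the gluon kernels can reduce it.*

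For this model, the gluon refit left open in Ref. [6] is thus excluded. Since the models differ, our numbers should not be compared directly with those of Ref. [7]. What is new is that they are lower bounds over all gluon PDFs and gluon kernels.

In practice $F_L$ can be extracted only at high inelasticity, which at fixed $Q^2$ means below some $x_1$. For any kernel $\bar\Phi$, the residuals $E^H=L^H-\bar\Phi\otimes S^H$ satisfy $D=S^A\otimes E^N-S^N\otimes E^A$ identically. If one accepts the fixed-order $\bar\Phi$ for $x>x_1$, the residuals vanish there, and $F_L$ is needed only between $x$ and $x_1$. The slopes at large $x$ must come from fixed-target data or from evolution in that region.

We have not simulated EIC data. We therefore claim no statistical significance for a given luminosity, and no extension of the reach in $x$ found in Ref. [1]. The numerical bounds hold for the stated model, whereas Eqs. (6)–(9) follow from leading-twist factorization. A measured $D$ beyond the remainder (9) would establish a power correction, and its sign and its dependence on $A$ would then be needed to attribute it to saturation. The next step is to evaluate $\Delta$ and this remainder with realistic EIC uncertainties.
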